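\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dsl}{\partial\!\!\!/}
\newcommand{\fin}{\mbox{}\hfill\rule{3mm}{3mm}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Solutions of the Einstein-Dirac Equation on Closed 3-Manifolds with Non-Negative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A closed spin 3-manifold carries a solution of the Einstein-Dirac equation with scalar curvature $S\ge0$, $S\not\equiv0$, if and only if it is a spherical space form. Every such manifold carries infinitely many solutions with non-constant scalar curvature.
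\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

\section{Introduction}

Let $(N^3,g)$ be a connected Riemannian spin manifold with Dirac operator $D$, scalar curvature $S$ and Einstein tensor $G=Ric-\frac12Sg$. The Einstein-Dirac equation for a spinor field $\psi$ is the system
$$ G=\frac{\varepsilon}{4}\,T_\psi\quad,\quad D\psi=\lambda\psi\qquad(\varepsilon=\pm1,\ \lambda\in\mathbb R), $$
where $T_\psi(X,Y)=(X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi)$ and $(\,,)$ is the real part of the hermitian product. Taking the trace gives
$$ S=-\varepsilon\lambda|\psi|^2 , $$
so $S$ does not change sign. We call a solution {\it of positive type} if $S\ge0$ and $S\not\equiv0$. When $S$ has no zeros, the solutions are, up to normalization, the weak Killing spinors (WK-spinors) of Kim and Friedrich ([KimF], Theorem 3.6). The following is known in dimension three.

\begin{enumerate}
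\item By the main theorem of Friedrich [F], a complete, simply-connected manifold with a WK-spinor and {\it constant} $S\neq0$ is $S^3$ with a left-invariant metric. Up to homothety this metric is round or lies on an explicit algebraic curve.
\item A Sasakian solution has constant scalar curvature (Belgun [Be]).
\item Solutions with non-constant $S$ exist locally and on $\mathbb R^3$ ([KimF], [Kim]).
\item Closed solutions of positive type satisfy $S\le4\lambda^2$, and under further bounds they form compact sets (Maalaoui and Martino [MM2]). There is also an existence theory for the conformal problem, which retains only the trace of the Einstein equation (see [MM1]).
\end{enumerate}

To our knowledge, all closed 3-dimensional examples found so far are locally homogeneous. In this paper we drop the hypothesis that $S$ is constant and determine the closed manifolds that carry a solution of positive type. The topological conclusion of Friedrich's theorem remains true, while its metric conclusion fails. Let $\sigma^1,\sigma^2,\sigma^3$ be left-invariant forms on $S^3$ with
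$$ d\sigma^1=\sigma^2\wedge\sigma^3\quad,\quad d\sigma^2=\sigma^3\wedge\sigma^1\quad,\quad d\sigma^3=\sigma^1\wedge\sigma^2 . $$

\head{Main Theorem:} {\it
\begin{enumerate}
\item Let $(N^3,g,\psi)$ be a solution of positive type. Suppose that $N^3$ is closed, or that $g$ is complete and $0<\inf S\le\sup S<\infty$. Then $N^3$ is diffeomorphic to a spherical space form $S^3/\Gamma$. Moreover $S\le\frac83\lambda^2$, and equality at one point forces constant sectional curvature.
\item Conversely, every spherical space form, with any of its spin structures, carries a sequence of smooth solutions $(g_k,\psi_k)$ of positive type. The metrics $g_k$ are pairwise non-homothetic and have non-constant scalar curvature. The absolute values of the eigenvalues tend to infinity, and $g_k$ converges uniformly to the Berger metric $(\sigma^1)^2+(\sigma^2)^2+\frac43(\sigma^3)^2$.
\item The sphere $S^3$ carries infinitely many pairwise non-homothetic metrics with a WK-spinor and with non-constant, everywhere positive scalar curvature.
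\end{enumerate}}

\head{Remark:} The manifold $S^1\times S^2$ and the non-trivial connected sums of spherical space forms have metrics of positive scalar curvature, but no solution of positive type. On the other hand, part 2 covers all groups $\Gamma$, whereas Killing spinors exist only if $\Gamma$ is conjugate to a subgroup of $SU(2)$. The spinors in part 2 may have zeros, so part 3 needs a separate construction.

\head{Remark:} We do not determine the closed manifolds that carry solutions with $S\le0$. The classification in [F] is not used in our proofs.

\section{An integrability condition for non-constant scalar curvature}

We write $\Delta=\tr\nabla^2$. For a solution of positive type put $\phi=S/(8\lambda^2)$. The identity (\ref{id}) below is the scalar integrability condition for WK-spinors (compare [KimF], Section 4). For constant $S$ it is the first condition in Theorem 1 of [F]. We shall use it through the inequality (\ref{ineq}).

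\head{Proposition 1:} {\it On the dense open set $\{S>0\}$ we have
\begin{equation}\label{id}
\Delta\phi=\frac{3|d\phi|^2}{4\phi}+\frac{|Ric|^2}{S}-\frac S2+\frac{S\phi}2 ,
\end{equation}
and every eigenvalue $r$ of the Ricci tensor satisfies}
\begin{equation}\label{ineq}
r+\Delta\phi\ \ge\ \frac{3|d\phi|^2}{4\phi}+\frac{3r^2}{2S}+\frac{S\phi}2 .
\end{equation}

\head{Proof:} The set is dense by unique continuation. On it, Lemma 3.5 of [KimF] gives
\begin{equation}\label{wk}
\nabla_X\psi=2\alpha(X)\psi+\beta(X)\cdot\psi-(*\alpha)(X)\cdot\psi,\qquad
\alpha=\frac{dS}{4S},\quad \beta=-\frac{T_\psi}{2|\psi|^2}=\frac{2\lambda}{S}\,G .
\end{equation}
Hence $|\nabla\psi|^2=(6|\alpha|^2+|\beta|^2)|\psi|^2$. Insert this and $|G|^2=|Ric|^2-\frac14S^2$ into the Schr\"odinger-Lichnerowicz formula $\frac12\Delta|\psi|^2=|\nabla\psi|^2+(\frac14S-\lambda^2)|\psi|^2$. Since $\phi$ is a constant multiple of $|\psi|^2$, we obtain (\ref{id}). Then (\ref{ineq}) follows from $|Ric|^2\ge r^2+\frac12(S-r)^2$. \fin

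At a maximum of $S$, equation (\ref{id}) reads $8\lambda^2(|Ric|^2/S-S/2)=\Delta S-S^2/2<0$. On a closed manifold the metric therefore determines $\lambda^2$, and $\lambda^2\vol^{2/3}$ is a homothety invariant of $g$.

\head{Theorem 1:} {\it Under the assumptions of part 1 of the Main Theorem, the universal covering of $N^3$ is compact and $\phi\le\frac13$. If $\phi=\frac13$ at one point, then $g$ is Einstein.}

\head{Proof:} We use a conformal change, as in the Myers type theorems of [SY] and [CR]. For a function $f$ and $\tilde g=e^{-2f}g$, the transformation formulas in dimension three give
\begin{equation}\label{be}
\widetilde{Ric}-\tilde\nabla^2f=Ric+(\Delta f)g-df\otimes df\ \ge\ Ric+(\Delta f-|df|^2)g .
\end{equation}
The left side is a Bakry-\'Emery tensor. Let $\tilde g$ be complete and $f$ bounded. By Wei and Wylie [WW], a constant lower bound on this tensor implies at most exponential volume growth, and a positive lower bound implies compactness.

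From (\ref{id}) and $|Ric|^2\ge S^2/3$ we get
\begin{equation}\label{max}
\Delta\phi\ge\frac S2\Big(\phi-\frac13\Big).
\end{equation}
If $N^3$ is closed, this gives $\phi\le\frac13$. In the complete case take $f=t\phi$ with $0<t\le1$ and $t\sup\phi\le\frac34$. By (\ref{ineq}),
$$ r+\Delta f-|df|^2\ge(1-t)r+\frac{3tr^2}{2S}\ge-\frac{S}{6t} . $$
So $\tilde g$, and with it $g$, has at most exponential volume growth. The weak maximum principle then holds ([Gr], [PRS]): there are points $p_j$ with $\phi(p_j)\to\sup\phi$ and $\Delta\phi(p_j)<1/j$. Again (\ref{max}) gives $\phi\le\frac13$. If the value $\frac13$ is attained, the strong maximum principle gives $\phi\equiv\frac13$, and (\ref{id}) gives $|Ric|^2=S^2/3$.

By (\ref{ineq}) and continuity, we now have on all of $N^3$
$$ Ric+(\Delta\phi)g\ \ge\ \Big(\frac94|d\phi|^2+\frac12S\phi\Big)g . $$
If $\inf S>0$, the choice $f=\phi$ makes (\ref{be}) uniformly positive. If $N^3$ is closed, let $c>0$ be the mean value of $S\phi$, solve $\Delta h=c-S\phi$, and take $f=\phi+th$ with $0<t\le\frac12$. The right side of (\ref{be}) is then at least $(tc-2t^2|dh|^2)g$, which is positive for small $t$. In both cases we apply [WW] on the universal covering. \fin

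\section{Proof of the Main Theorem}

Part 1 follows from Theorem 1 and Perelman's theorem that a closed 3-manifold with finite fundamental group is a spherical space form (see [MT]). Part 3 is proved in Section 4. Here we prove part 2.

We look for circle-invariant metrics with a rapidly oscillating spinor. Its energy-momentum tensor equals the Einstein tensor of the Berger metric only on average, as in the high-frequency limit of general relativity [Bu]. The solutions are saddle points of a truncated functional. We locate them by comparing their Morse index with Weyl's law, an idea related to [BL], and then show that the truncation is inactive.

\head{The reduction to $S^2$.} Every group $\Gamma$ in question is conjugate in $O(4)$ to a subgroup of $U(2)$ (see [Sc]). A change of orientation only changes the signs of $D$ and $T_\psi$, so we assume $\Gamma\subset U(2)$. Let $E_1,E_2,E_3$ be the frame dual to $\sigma^1,\sigma^2,\sigma^3$. The group $U(2)$ is generated by the left translations and the flow of $E_3$. The orbit space of this flow is the unit sphere $(S^2,g_0)$, where $g_0=(\sigma^1)^2+(\sigma^2)^2$. Let $\Gamma_0\subset SO(3)$ be the image of $\Gamma$. Unless stated otherwise, $\Delta$ now refers to $g_0$, and $\int$ is the mean value over $S^2$.

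Let $X$ be the Hilbert space of $\Gamma_0$-invariant triples $x=(u,v,w)\in H^2\times L^2\times L^2$ on $S^2$ such that $\int w=0$ and $u$ is orthogonal to the spherical harmonics of degree one. Let $a=Kw=a_1\sigma^1+a_2\sigma^2$ be the coexact form on $S^2$ with $da=w\,\sigma^1\wedge\sigma^2$. The operator $K$ has order $-1$. A smooth $x$ with $v>-1$ defines a metric on $S^3/\Gamma$:
$$ g_x=e^{2u}g_0+b^2(\sigma^3+a)^2\quad,\quad b=\frac2{\sqrt3}(1+v) . $$
Its scalar curvature is $2e^{-2u}(1-\Delta u-\Delta b/b)-\frac12b^2e^{-4u}(1+w)^2$. The total scalar curvature is therefore a fixed positive multiple of
$$ \cS(x)=\int\Big\{3(1+v)(1-\Delta u)-(1+v)^3(1+w)^2e^{-2u}\Big\} . $$
Taylor expansion gives
\begin{equation}\label{taylor}
\cS(x)-1-\int e^{2u}=Q(x)+\int\cR(u,v,w),
\end{equation}
where $\cR$ is a smooth function on $\mathbb R^3$ vanishing to third order at $0$, and
$$ Q(x)=\int\big\{-3v\Delta u-4u^2-3v^2-w^2+6uv+4uw-6vw\big\} . $$
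On constants, $Q=-3(v-u)^2-u^2$. On spherical harmonics of degree $l\ge1$, with $\kappa_l=l(l+1)-2$,
$$ Q=\int\Big\{6\Big(v+\frac{\kappa_l}4u\Big)^2-(w+3v-2u)^2-\frac38\kappa_l^2u^2\Big\} . $$
Consequently $X=X^+\oplus X^-$, where
$$ X^+=\{u=0,\ w=-3v\}\quad,\quad X^-=\{4v_l+\kappa_lu_l=0\mbox{ for all }l\ge1\} . $$
This splitting is $Q$-orthogonal, its projections $x\mapsto x^\pm$ are bounded, and $\pm Q\ge c\|\cdot\|^2$ on $X^\pm$ for some $c>0$. It will be essential that $u=0$ on $X^+$.

We trivialize the spinor bundle over $S^3$ by the coframe $(\theta^i)=(e^u\sigma^1,e^u\sigma^2,b(\sigma^3+a))$. Its dual frame $e_i$ acts by constant matrices $\gamma_i$ with $\gamma_1\gamma_2=\gamma_3$. In any orthonormal frame,
\begin{equation}\label{frame}
(D\psi,\psi)=\sum_i(\gamma_ie_i(\psi),\psi)+\frac14*\Big(\sum_i\theta^i\wedge d\theta^i\Big)|\psi|^2 .
\end{equation}
We separate the Fourier modes along the fibres (compare [AB]). The Lie derivative of spinors along $E_3$ is $\cL=E_3-\frac12\gamma_3$. It commutes with $D_0=\gamma_1E_1+\gamma_2E_2$. The given spin structure is a lift of the action of $\Gamma$ to spinors. In our trivialization this lift is independent of $x$ and commutes with $\cL$, $D_0$ and $\gamma_3$. Fix $q\in\frac12\mathbb Z$ such that
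$$ \cH=\{\chi\in L^2(S^3,\mathbb C^2):\ \chi\mbox{ is $\Gamma$-invariant},\ \cL\chi=iq\chi\}\neq0 . $$
Then $\cH$ is the space of $\Gamma_0$-invariant sections of a rank two bundle over $S^2$, and $D_0$ is a twisted Dirac operator on this bundle. For $\chi\in\cH$ put $\psi=e^{-u/2}b^{-1/2}\chi$. We have $e_j=e^{-u}(E_j-a_jE_3)$ for $j=1,2$, $e_3=E_3/b$, and $*\sum\theta^i\wedge d\theta^i=2/b+be^{-2u}(1+w)$. By (\ref{frame}), the Rayleigh quotient of $D$ at $\psi$ is
$$ \mu_0(x,\chi)=\frac{\int(D_0\chi+\cV\chi,\chi)}{\int e^u|\chi|^2}\quad,\quad
\cV=iq\Big(\frac{e^u}b\gamma_3-a_1\gamma_1-a_2\gamma_2\Big)+\frac14be^{-u}(1+w) . $$

\head{Proposition 2:} {\it Let $\ell>0$, and let $(x,\chi)$ be a smooth critical point of $\cS-\ell^2\mu_0^{-2}$ with $\mu_0>0$ and $\|u\|_\infty$ below a universal constant. Then $g_x$ and a constant multiple of $\psi$ form a solution of positive type with $\lambda=\mu_0$.}

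\head{Proof:} The operator $D$ preserves the smooth elements of $\cH$, so varying $\chi$ gives $D\psi=\mu_0\psi$. We use the variation formulas for $S$ and $D$ ([KimF], Section 2). After multiplying $\psi$ by a constant, they show that $\Theta=G+\frac14T_\psi$ is $L^2$-orthogonal to the variations of $g_x$. The tensor $\Theta$ is invariant under $\Gamma$ and the flow of $E_3$, so these variations need not be $\Gamma_0$-invariant. It is also divergence-free (ibid.), and hence orthogonal to all Lie derivatives of $g_x$.

Varying $v$ gives $\Theta(e_3,e_3)=0$. Coexact variations of $a$ come from $w$, and exact ones are Lie derivatives, so the mixed components vanish as well. Thus $B=b\,\Theta$ is a symmetric tensor on $S^2$. Varying $u$ shows that $Y=\tr_{g_0}B$ is a spherical harmonic of degree one. Lifting a vector field $W$ from $S^2$ gives
$$ \int\big\{\langle B,L_Wg_0\rangle+2Y\,du(W)\big\}=0 . $$
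For $W=\nabla Y$ this reads $2\int Y^2=-\int u\,\Delta(Y^2)\le C\|u\|_\infty\int Y^2$, so $Y=0$. Hence $B$ is trace-free and divergence-free. It is the real part of a holomorphic quadratic differential on $S^2$, and therefore zero. Finally $S=\mu_0|\psi|^2$. \fin

For a smooth, positive, $\Gamma_0$-invariant function $h$, let $n_h(t)$ be the number of eigenvalues $\mu\in(0,t)$ of the problem $D_0\chi=\mu h\chi$ in $\cH$. The operator $h^{-1/2}D_0h^{-1/2}$ is of Dirac type for $h^2g_0$ and anticommutes with $\gamma_3$. Weyl's law for the invariant sections under a finite group [BH] gives
\begin{equation}\label{weyl}
n_h(t)\sim\frac{t^2}{|\Gamma_0|}\int h^2\qquad(t\to\infty).
\end{equation}
In particular, the positive eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $D_0$ on $\cH$ satisfy $\lambda_k^2\sim|\Gamma_0|k$.

\head{The truncated functional.} Fix smooth functions $\zeta,\vartheta,\Lambda$ as follows:
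\begin{itemize}
\item $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$;
\item $\frac12\le\vartheta\le2$, $\vartheta(u)=e^u$ for $|u|\le\frac12$, and $\vartheta'$ has compact support;
\item $\Lambda(s)=-s^{-2}$ for $s\ge\frac14$, and $0<\Lambda'(s)\le C/(1+s^2)$ on $\mathbb R$.
\end{itemize}
Write $z=(u,v,w,a)$. For small $\delta>0$ and large $k$ put
$$ \cR_\delta=\zeta\Big(\frac{u^2+v^2+w^2}{\delta^2}\Big)\cR\quad,\quad
\cC(z,\chi)=\zeta(8|z|^2)\,\zeta\Big(\frac{|\chi|^2}{\delta\lambda_k}\Big)(\cV\chi,\chi), $$
and $\varrho=\min(|\chi|^2/\lambda_k,\delta)$. With constants independent of $\delta$ and $k$,
\begin{equation}\label{bounds}
\begin{gathered}
|\partial^2\cR_\delta|\le C\delta,\qquad |\partial_z^j\cC|\le C\lambda_k\varrho\quad(j=0,1,2),\\
|\partial_\chi\cC|\le C|\chi|,\qquad|\partial_z\partial_\chi\cC|\le C\sqrt{\delta\lambda_k},\qquad|\partial_\chi^2\cC|\le C .
\end{gathered}
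\end{equation}
We fix $\delta$, independently of $k$, so small that the terms $C\delta\|\cdot\|^2$ below are absorbed by the definiteness of $Q$ on $X^\pm$. From now on $\int|\chi|^2=1$. Then $\varrho\le\delta$ and $\int\varrho\le1/\lambda_k$, so $\varrho\to0$ in $L^p$ as $k\to\infty$ for each $p<\infty$, uniformly in $\chi$. Define
$$ \cA=\int\{(D_0\chi,\chi)+\cC\},\qquad\cB=\int\vartheta(u)|\chi|^2,\qquad\mu=\cA/\cB, $$
$$ \cS_\delta=Q+\int\cR_\delta,\qquad I=\int\vartheta(u)^2,\qquad F_k(x,\chi)=\cS_\delta+I+\Lambda(\mu/\lambda_k) . $$
Where no truncation is active, (\ref{taylor}) gives $F_k=\cS-1-\lambda_k^2\mu_0^{-2}$. With $\tau=\Lambda'(\mu/\lambda_k)/\cB>0$ we have
\begin{equation}\label{dF}
d_xF_k(\dot x)=d\cS_\delta(\dot x)+\int(\vartheta^2)'(u)\dot u+\frac\tau{\lambda_k}\int\big\{\partial_z\cC\cdot\dot z-\mu\,\vartheta'(u)\dot u|\chi|^2\big\},
\end{equation}
and $\tau(1+\mu^2/\lambda_k^2)\le C$. We need the following standard saddle point lemma.

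\head{Lemma 1:} {\it Let $Q$ be a non-degenerate quadratic form on a finite-dimensional space $U=U^+\oplus U^-$, positive on $U^+$ and negative on $U^-$. Let $P$ be a complex projective space and $P'$ a projective subspace of complex codimension $j$. Let $F$ be smooth on $U\times P$, with $F-Q$ and its derivative along $U$ bounded. Then $F$ has a critical point with Morse index at most $d=\dim U^-+2j$ and value at least $m=\inf_{U^+\times P'}F$.}

\head{Proof:} Outside a compact set, $|dF|\ge1$. Suppose first that $F$ is a Morse function, and let $m'<m$ be a regular value. Take a large ball $B\subset U^-$ and a projective subspace $P''$ of dimension $j$ transversal to $P'$. Then $B\times P''$ is a cycle relative to $\{F\le m'\}$. It meets $U^+\times P'$ transversally in one point. So $H_d(U\times P,\{F\le m'\};\mathbb Z_2)\neq0$, and there is a critical point of index $d$ above the level $m'$. In general, approximate $F$ in $C^2$ by Morse functions equal to $F$ outside a fixed compact set, and let $m'\to m$. The index cannot increase in the limit. \fin

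\head{Proposition 3:} {\it For large $k$, the functional $F_k$ has a critical point $(x_k,\chi_k)$ with $\chi_k\in H^1$, such that $\|x_k\|\to0$ and $\mu(x_k,\chi_k)/\lambda_k\to1$. It satisfies}
\begin{equation}\label{dirac}
D_0\chi=\mu\,\vartheta(u)\chi+\xi\quad,\quad|\xi|\le C|\chi| .
\end{equation}

\head{Proof:} {\it Step 1: finite-dimensional approximation.} Let $X_M=X_M^+\oplus X_M^-$ consist of the elements of $X$ of degree at most $M$. Let $\cH_M$ be spanned by the eigenspinors of $D_0$ with eigenvalues in $[-M,M]$, and let $d_M$ be the number of non-positive ones among these eigenvalues. We apply Lemma 1 to $F_k$ on $X_M\times\mathbb P(\cH_M)$, where $P'$ corresponds to $\lambda_k,\lambda_{k+1},\dots$. On $X^+_M\times P'$ we have $\cS_\delta\ge0$, $I=1$ and $\mu\ge\lambda_k-C$. We obtain a critical point $(x,\chi)$ with
\begin{equation}\label{level}
F_k(x,\chi)\ge-C/\lambda_k\quad,\quad\mbox{index}\le\dim X_M^-+2(d_M+k-1).
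\end{equation}
Inserting $\dot x=x^+-x^-$ into (\ref{dF}) gives $\|x\|\le C$, uniformly in $k$ and $M$.

{\it Step 2: an upper bound for $\mu$.} Let $0<\epsilon<1$. We claim that for $k\ge k(\epsilon)$ and $M\ge M(k,\epsilon)$,
\begin{equation}\label{upper}
\mu\le(1+\epsilon)^2\lambda_kI^{-1/2} .
\end{equation}
Suppose not. Consider the tangent vectors $(\dot x,\dot\chi)\in X_M^-\times\cH_M$ such that $\dot\chi$ is complex orthogonal to $\chi$, the first variation $\dot\mu$ vanishes, and $\dot u$ has no components of degree at most $\lambda_k^{3/4}$. These are $O(\lambda_k^{3/2})=o(k)$ linear conditions. Spherical harmonics of degree $l$ satisfy $\|\cdot\|_\infty\le\sqrt{2l+1}\,\|\cdot\|_{L^2}$, so the last condition gives $\|\dot u\|_\infty^2\le C\lambda_k^{-3/2}\|\dot x\|^2$. Along the geodesic with this initial vector,
$$ \ddot F_k=\ddot\cS_\delta+\ddot I+\frac\tau{\lambda_k}(\ddot\cA-\mu\ddot\cB) . $$
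We use $\ddot\chi=-\|\dot\chi\|^2\chi$, the relation $\int((D_0-\mu\vartheta)\chi,\chi)=-\int\cC=O(1)$, and (\ref{bounds}). Estimating the mixed terms by Cauchy-Schwarz, we find
$$ \ddot\cA-\mu\ddot\cB\le2\int((D_0-\mu\vartheta)\dot\chi,\dot\chi)+C\|\dot\chi\|^2+C\delta\lambda_k\|\dot x\|^2+C\mu^2\|\dot u\|_\infty^2 . $$
The last term and $\ddot I$ contribute at most $C\lambda_k^{-1/2}\|\dot x\|^2$ to $\ddot F_k$. Hence
\begin{equation}\label{hess}
\ddot F_k\le-c\|\dot x\|^2+\frac{2\tau}{\lambda_k}\int\big((D_0-(\mu-C_1)\vartheta(u))\dot\chi,\dot\chi\big)
\end{equation}
for a constant $C_1$.

Since $u$ is bounded in $H^2$, the functions $\vartheta(u)$ lie in a compact subset of $C^0$. So $h\le\vartheta(u)\le(1+\epsilon)h$ for some $h$ in a finite list of smooth, positive, invariant functions depending only on $\epsilon$. Put $t=(1+\epsilon)\lambda_k(\int h^2)^{-1/2}-C_1$. As (\ref{upper}) fails, $(\mu-C_1)\vartheta(u)\ge th$.

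Let $\Pi_M$ denote the orthogonal projection onto $\cH_M$ or $X_M$. By Sylvester's law, the problem $D_0\chi=s\,\Pi_M(h\chi)$ in $\cH_M$ has exactly $d_M$ non-positive eigenvalues $s$. For large $M$ it has at least $n_h(t)$ eigenvalues in $(0,t)$, because the projections of the true eigenspinors are approximate eigenvectors. By (\ref{weyl}), the form of $D_0-th$ is thus negative on a subspace of $\cH_M$ of complex dimension at least $d_M+(1+\epsilon)^2k-o(k)$. Now (\ref{hess}) shows that the index is at least $\dim X_M^-+2d_M+2(1+\epsilon)^2k-o(k)$. This contradicts (\ref{level}).

{\it Step 3: $x$ is small.} From (\ref{upper}) and $I\le4$ we get $I+\Lambda(\mu/\lambda_k)\le16\epsilon$. The $u$-component of $x^+$ vanishes, so (\ref{dF}) gives $|d\cS_\delta(x^+)|\le C\|\varrho\|_{L^2}=o(1)$. On the other hand,
$$ \cS_\delta(x)-d\cS_\delta(x^+)=Q(x^-)-Q(x^+)+O(\delta\|x\|^2)\le-c\|x\|^2 . $$
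Together with (\ref{level}) this yields
$$ c\|x\|^2-o(1)\le I+\Lambda(\mu/\lambda_k)\le16\epsilon . $$
For large $k$ we conclude that $\|x\|$, $I-1$ and $\mu/\lambda_k-1$ are all $O(\sqrt\epsilon)$.

{\it Step 4: the limit $M\to\infty$.} Fix $k$ and denote the critical points by $(x_M,\chi_M)$. The equation for the spinor is
$$ D_0\chi_M=\Pi_M\Big(\mu\vartheta\chi_M+\nu\chi_M-\frac12\partial_\chi\cC\Big), $$
where $\nu$ is a Lagrange multiplier. Pairing with $\chi_M$ gives $|\nu|\le C$, so $\chi_M$ is bounded in $H^1$. Along a subsequence, $\chi_M\to\chi$ in $H^{1/2}$, $x_M\to x$ weakly, $u_M\to u$ uniformly, and $\mu,\tau,\nu$ converge. Let $\omega$ be the bounded linear form (\ref{dF}) built from these limits. By (\ref{bounds}), for $\dot x\in X_M$,
$$ |\omega(\dot x)+2Q(x_M-x,\dot x)|\le(C\delta\|x_M-x\|+o(1))\|\dot x\| . $$
Take $\dot x=(x_M-\Pi_Mx)^+-(x_M-\Pi_Mx)^-$. It tends weakly to zero, so $\omega(\dot x)\to0$, and it follows that $x_M\to x$ strongly. Therefore $(x,\chi)$ is a critical point of $F_k$ satisfying (\ref{dirac}) and the estimates of Step 3. Finally, let $\epsilon$ tend to zero slowly as $k\to\infty$. \fin

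\head{Removing the truncation.} The next lemma prevents concentration of the spinor. It uses the multiplier method of Rellich and Morawetz (compare [PV], and [So] for a related bound on eigenfunctions). In the lemma and its proof, $\dsl=\gamma_1\partial_1+\gamma_2\partial_2$, $\Delta$ and the discs $B_r$ refer to the Euclidean plane.

\head{Lemma 2:} {\it Let $\chi\in H^1(B_1)$ satisfy $\dsl\chi=m\chi+\xi$, where $|\xi|\le C_0|\chi|$ and $m$ is a real function with $\ell/C_0\le m\le C_0\ell$ and $|dm|\le C_0\ell$. Then, for $1/\ell\le s\le\frac12$ and $0<r\le s$,
$$ \frac1\ell|\chi(0)|^2+\frac1r\int_{B_r}|\chi|^2\le\frac Cs\int_{B_{2s}}|\chi|^2 , $$
where $C$ depends only on $C_0$.}

\head{Proof:} Put $\cE(r)=\int_{B_r}(|\nabla\chi|^2+m^2|\chi|^2)$, $\cZ=2r\partial_r+1$ and
$$ H=\Delta\chi+m^2\chi=-dm\cdot\chi-m\xi-\dsl\xi . $$
Integration by parts and $\dsl\cZ=(\cZ+2)\dsl$ give
\begin{align*}
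\cE(r)&=\int_{\partial B_r}\Big\{r\big(2|\partial_r\chi|^2-|\nabla\chi|^2+m^2|\chi|^2\big)+(\partial_r\chi,\chi)\Big\}
-\int_{B_r}\Big\{r\partial_r(m^2)|\chi|^2+(H,\cZ\chi)\Big\},\\
\int_{B_r}(\dsl\xi,\cZ\chi)&=\int_{\partial B_r}\Big\{(\partial_r\cdot\xi,\cZ\chi)+r|\xi|^2\Big\}+\int_{B_r}\Big\{(\xi,(\cZ+2)(m\chi))+|\xi|^2\Big\} .
\end{align*}
After the second formula is inserted into the first, no derivative of $\xi$ remains. By smooth approximation of $\chi$ in $H^1$, the resulting identity holds for almost every $r$ under our assumptions. Estimating its terms, we obtain
$$ \cE(r)\le(r+C/\ell)\big(\cE'(r)+C\cE(r)\big) . $$
So $e^{Cr}\cE(r)/(r+C/\ell)$ is non-decreasing, and $\cE(r)/r\le C\cE(s)/s$ for $1/\ell\le r\le s$. Since $|\dsl\chi|\le C\ell|\chi|$, the interior elliptic estimates give
$$ \cE(s)\le C\ell^2\int_{B_{2s}}|\chi|^2\quad,\quad\sup_{B_{1/(2\ell)}}|\chi|^2\le C\ell^2\int_{B_{1/\ell}}|\chi|^2 . $$
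These three inequalities prove the lemma. \fin

\head{Proposition 4:} {\it For the critical points of Proposition 3, the quantities $u$, $v$, $w$, $a$, $|\chi|^2/\lambda_k$ and $|dv|/\lambda_k$ tend to zero uniformly. For large $k$, these critical points are smooth.}

\head{Proof:} We already know that $u\to0$ uniformly, $v,w\to0$ in $L^2$ and $\tau\to2$. The $v$-, $w$- and $u$-components of (\ref{dF}) give
\begin{align}
|\Delta u|&\le C(|u|+|v|+|w|+\varrho),\label{eu}\\
|w|&\le C(|u|+|v|+\varrho)+o(1),\label{ew}\\
3\Delta v&=2+Y-(2+o(1))|\chi|^2+O(|u|+|v|+|w|+\varrho).\label{ev}
\end{align}
Here $o(1)$ is uniform on $S^2$. In (\ref{ew}) it contains the multiplier of the constraint $\int w=0$, and the term $\tau\lambda_k^{-1}K^*\partial_a\cC$, which is bounded by $C\|\varrho\|_{L^3}$. The multiplier $Y$ in (\ref{ev}) is a spherical harmonic of degree one. Pairing (\ref{ev}) with such harmonics shows that $Y$ is bounded.

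Thus $\Delta v$ is bounded in $L^1$, and $v$ is bounded in $L^3$. By (\ref{ew}) and (\ref{eu}), $w$ is bounded in $L^3$, and $u$ is bounded in $W^{2,3}\subset C^1$. In a conformal chart and a unitary trivialization centred at any point of $S^2$, equation (\ref{dirac}) therefore satisfies the assumptions of Lemma 2, with $\ell=\lambda_k$ and a uniform $C_0$.

By (\ref{ev}), $|\chi|^2-1-Y/2$ tends to zero in the sense of distributions. Hence, for fixed $s$,
$$ \limsup_{k\to\infty}\ \sup_p\int_{B_{2s}(p)}|\chi|^2\le Cs^2 . $$
Lemma 2 gives $\limsup\|\chi\|_\infty^2/\lambda_k\le Cs$. As $s$ is arbitrary, $|\chi|^2/\lambda_k\to0$ uniformly. Lemma 2 with $s=\frac12$ and (\ref{ev}) also give $\int_{B_r(p)}|\Delta v|\le Cr$ for all $p$ and $r$. So $v$ is bounded in $C^{1/2}$, and $v\to0$ uniformly. The same follows for $w$ by (\ref{ew}), and then for $a=Kw$. Now (\ref{ev}) gives $\|\Delta v\|_\infty=o(\lambda_k)$, and so $\|dv\|_\infty=o(\lambda_k)$.

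For large $k$ no truncation is active. We have $u,v\in W^{2,p}$ and $\chi\in W^{1,p}$ for all $p<\infty$. The equation for $w$ is now
$$ 2(1+v)^3e^{-2u}(1+w)=\mbox{const}+\frac\tau{\lambda_k}\Big(\frac14be^{-u}|\chi|^2+K^*\partial_a\cC\Big), $$
where $\partial_a\cC$ is a quadratic expression in $\chi$ alone. So $w\in W^{1,p}$, and iteration gives smoothness. \fin

By Propositions 2 and 4, $g_k=g_{x_k}$ is a solution of positive type with eigenvalue $\mu\sim\lambda_k$, and $g_k$ converges uniformly to the Berger metric. Since $\mu^2\vol^{2/3}\to\infty$, a subsequence is pairwise non-homothetic.

It remains to exclude constant scalar curvature for large $k$. A constant $S$ would be bounded, because $\cS(x_k)\to2$. By (\ref{wk}) and the Schr\"odinger-Lichnerowicz formula we would have
$$ \nabla_X\psi=\beta(X)\cdot\psi\quad,\quad\tr\beta=-\mu\quad,\quad|\beta|^2=\mu^2-S/4 . $$
For the Killing field $E_3$, the operator $\nabla_{E_3}-\cL$ is algebraic, of norm at most $C|\nabla E_3|\le C(1+|dv|)$. Hence $|\beta(e_3)|=o(\mu)$. The trace-free part of the horizontal block of $\beta=2\mu G/S$ descends to $S^2$. It has a zero, since $S^2$ has no line field. At such a point $|\beta|^2=(\frac12+o(1))\mu^2$, a contradiction. This proves part 2. \fin

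\section{WK-spinors on $S^3$ with non-constant scalar curvature}

For part 3 we use metrics invariant under a 2-torus:
$$ g=n^2dt^2+A^2d\varphi^2+b^2(dz+c\,d\varphi)^2\quad,\quad\psi=(Ab)^{-1/2}e^{i\varphi/2}(\eta_1,\eta_2) . $$
Here $n,A,b,c,\eta_1,\eta_2$ are real functions of $t$. The spinor refers to the coframe displayed in $g$, with
$$ \gamma_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad,\quad i\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad,\quad\gamma_3=\gamma_1\gamma_2 . $$
Put $Z=\eta_1^2+\eta_2^2$. By (\ref{frame}), the density of $S+(D\psi,\psi)-\lambda|\psi|^2$ is, up to a derivative,
$$ \frac1n\Big(2A'b'-\frac{b^3c'^2}{2A}\Big)+\frac{bc'}{4A}Z+n\Big(\frac{\eta_1\eta_2}A-\lambda Z\Big)+\eta_1\eta_2'-\eta_2\eta_1' . $$
We vary all functions and then set $n=1$. Write $V=Ab$, $R=Z/(4V)$, $f=bc'/A$ and $m=\lambda-f/4$. The equation for $c$ says that $b^2(f-R)$ is constant, and we choose $f=b^{-2}+R$. The equations for $\eta$, $b$ and $A$ are
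\begin{equation}\label{ode}
\begin{aligned}
\eta_1'&=\frac{\eta_1}{2A}-m\eta_2, & \eta_2'&=-\frac{\eta_2}{2A}+m\eta_1,\\
A''&=-\frac14Af(3f-2R),\qquad & b''&=\frac14bf(f-2R)-\frac{\eta_1\eta_2}{2A^2} .
\end{aligned}
\end{equation}

\head{The solutions near the axis.} Put $\eta=\sqrt A\,y$. For $U=(A/t,A',b,b',y_1,y_2/t)$, the system (\ref{ode}) has the form $tU'=\Phi(t,U)$ with $\Phi$ analytic. Given $\kappa>0$, prescribe
$$ U(0)=\Big(1,1,1,0,y_0,\frac12m(0)y_0\Big)\quad,\quad y_0=\sqrt{\pi\kappa/2} . $$
Then $\Phi(0,U(0))=0$, and $\partial_U\Phi(0,U(0))$ has only the eigenvalues $0,-1,-2$. None of them is a positive integer. By the Briot-Bouquet theorem there is a unique analytic solution, and it depends continuously on $(\kappa,\lambda)$. By uniqueness, $A,y_2$ are odd and $b,y_1$ are even. With $c(0)=0$ and $\varphi\in\mathbb R/2\pi\mathbb Z$, the metric is smooth along the axis $t=0$. So is the spinor, which equals $b^{-1/2}(y_1,e^{i\varphi}y_2)$ in a smooth frame.

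The equations give $D\psi=\lambda\psi$ and show that $\Theta=G+\frac14T_\psi$ vanishes on the tangent planes of the tori. Since $\Theta$ is divergence-free, $V\Theta(\partial_t,W)$ is constant for $W=\partial_t,\partial_\varphi,\partial_z$. It vanishes on the axis, so $\Theta=0$. In particular the equation for $n$ holds:
$$ 2A'b'=\frac12Vf^2-\lambda Z+y_1y_2 . $$
Combining it with (\ref{ode}), we obtain
\begin{equation}\label{V}
V''=-\lambda Z+\frac12y_1y_2 .
\end{equation}

\head{Lemma 3:} {\it For large $\lambda$ and $\frac34\le\kappa\le\frac54$, the solution exists on $[0,\frac32]$. As $\lambda\to\infty$, $(A,V)$ converges in $C^1$, uniformly in $\kappa$, to $(A_\kappa,V_\kappa)$, where
$$ V_\kappa=t-\frac\kappa2t^2\quad,\quad b_\kappa^2=1-\kappa t+\frac{1+\kappa^2}4t^2\quad,\quad A_\kappa=V_\kappa/b_\kappa . $$
The continuous argument $\theta$ of $y_1+iy_2$ with $\theta(0)=0$ satisfies $\theta=\lambda t+O(\log\lambda)$.}

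\head{Proof:} We work on the maximal initial subinterval on which $A/A_\kappa$ and $V/V_\kappa$ lie in $(\frac12,2)$ and $|y|^2<4$. There $b$, $1/b$, $f$ and $A''/A$ are bounded, and $A'=1+O(t^2)$. In the variable $s=\lambda t$ we have
$$ \frac{dy_1}{ds}=-y_2+O(|y|/\lambda)\quad,\quad\frac{d(sy_2)}{ds}=sy_1+O(s|y|/\lambda) . $$
So, for fixed large $s_0$, the function $y$ converges uniformly on $s\le s_0$ to $y_0(J_0(s),J_1(s))$. The Bessel functions satisfy $J_0^2+J_1^2\le1$ and $s(J_0^2+J_1^2)=2/\pi+O(1/s)$. For $t\ge s_0/\lambda$ we use
$$ \Big(Z-\frac{\eta_1\eta_2}{\lambda A}\Big)'=\frac{f(\eta_1^2-\eta_2^2)}{4\lambda A}+\frac{A'\eta_1\eta_2}{\lambda A^2}=O\Big(\frac Z{\lambda t^2}\Big) . $$
It follows that $\lambda Z=\kappa+O(1/s_0)+o(1)$ there. Consequently $\lambda Z\le C$ and $|y|^2\le\min(3,C/(\lambda t))$ on the whole subinterval. Since $s_0$ is arbitrary, $\lambda Z-\kappa$, $|y|^2$ and $R$ tend to zero in $L^1$.

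By (\ref{V}), $V-V_\kappa\to0$ in $C^1$. Moreover $A''=-\frac34A^5/V^4+O(R)$, and direct differentiation gives $A_\kappa''=-\frac34A_\kappa^5/V_\kappa^4$. The function $A^5/V^4$ is Lipschitz where $A/V$ is bounded, so Gronwall's inequality gives $A-A_\kappa\to0$ in $C^1$. All three defining inequalities are thus improved, and the subinterval is all of $[0,\frac32]$. The last assertion follows from $\theta(1/\lambda)=O(1)$ and $\theta'=m-\sin(2\theta)/(2A)$. \fin

\head{Closing up.} Put $\theta_j=\frac\pi4+j\pi$ and $\lambda=p\,\theta_j$. By Lemma 3, as $j\to\infty$, the maps
$$ (t,\kappa,p)\longmapsto\big(V',\ (b^2)',\ \theta/\theta_j-1\big) $$
converge uniformly near $(1,1,1)$ to the map $\big(1-\kappa t,\ \frac12(1+\kappa^2)t-\kappa,\ pt-1\big)$. This limit vanishes at $(1,1,1)$, with Jacobian determinant $1$. By degree theory, for large $j$ there are zeros $(t_j,\kappa_j,p_j)\to(1,1,1)$. At $t=t_j$ we have $A'=b'=0$ and $\eta_1=\eta_2$.

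The system (\ref{ode}) is invariant under the reflection $t\mapsto2t_j-t$ combined with the exchange of $\eta_1$ and $\eta_2$. The solution is therefore symmetric and extends to $[0,2t_j]$. Since $f>0$, the number $c_j=c(2t_j)$ is positive. Let $z$ have period $2\pi c_j$. At $t=0$ the orbits of $\partial_\varphi$ collapse, and at $t=2t_j$ those of $\partial_\varphi-c_j\partial_z$ do. These orbits form a basis of the homology of the torus, so the manifold is $S^3$. In the coordinate $z+c_j\varphi$, the symmetry shows that $g$ is smooth along the second axis. The spinor equals $b^{-1/2}(e^{i\varphi}y_1,y_2)$ in a smooth frame there, and is smooth as well.

The vector $y$ solves a linear system and does not vanish on the axes, so $S=\lambda|y|^2/b$ is positive everywhere. By Theorem 3.6 of [KimF], $\psi$ is a WK-spinor. On the axes $S=\pi\kappa_j\lambda/2\to\infty$, while $S(t_j)=\lambda Z/V\to2$. Hence $S$ is not constant. The volumes stay bounded away from zero, so $\lambda^2\vol^{2/3}\to\infty$ and infinitely many homothety classes occur. This proves part 3 and completes the proof of the Main Theorem. \fin

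\end{document}
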